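# Instance-optimal inference of latent classes in networks with unknown node-specific effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** A node reveals its latent class through its choice of neighbors and also through its degree. Degree normalization discards the second source of information, and plain block models misrepresent it. We give a polynomial-time algorithm that uses both, for the logistic block model with node-specific effects and for its Poisson counterpart. The algorithm is told neither the block matrix, nor the node effects, nor their distribution within classes. When node effects are bounded below, its error exponent equals, on every instance, that of the best procedure tailored to that instance. In general the same holds up to the fraction of isolated nodes. This identifies the threshold for exact recovery. The result covers bipartite and undirected networks, block matrices of any rank, heavy-tailed effects with hubs of linear degree, and mean degrees that diverge arbitrarily slowly.

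---

The structure of a network reflects properties of single nodes as well as properties shared by groups. Reichardt, Alamino and Saad [1] combined the two in an exponential random graph model, in which the odds of a link are the product of an activity, a popularity and a class preference. They fitted it by message passing and showed on data that the node effects improve the inferred classes. Karrer and Newman [2] proposed a Poisson model in the same spirit. The work [1] gives no guarantee of accuracy, and it leaves open how much accuracy is lost because one parameter per node must be learned along with the classes.

Later theory answers this in part. For the undirected logistic model, Jin and Wang [3] proved error rates that decay polynomially, assuming comparable node effects and degrees of order at least $\log^2 n$. For a multiplicative Bernoulli model, Gao, Ma, Zhang and Zhou [4] found the worst-case error exponent over a family of assortative networks, and attained it by a vote that normalizes the degree away. For the Poisson model, Arts [5] gave a sufficient condition for exact recovery by profile likelihood. It contains a penalty for the unknown node effects and is conjectured there to be necessary. Sharp results for general block matrices are available when there are no node effects [6–8]. Zhu, Yan and Moore [9] observed that degree correction throws away information about classes, and showed experimentally that modeling the degrees of each class can help.

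Here we show that, to leading order in the exponent, unknown node effects cost nothing. Our benchmark is an oracle that knows all parameters, including the list of activities in every class, and lacks only the order in which the nodes are listed. Such benchmarks come from compound decision theory [10, 11]. We prove that one algorithm matches this oracle on each instance. The main difficulty is that the oracle relies on class frequencies that differ from degree to degree and may be exponentially small, down to a single node. We estimate them by a descending sweep that is not misled by atypical members of large classes.

## I. METHODS

### A. Exponential random graphs

Let $\mathbf A$ be the $N\times M$ matrix of a bipartite network. Row $i$ has an activity $a_i\ge0$ and a class $\sigma_i\in\{1,\dots,K\}$, with $K\ge2$. Column $\mu$ has a popularity $b_\mu>0$ and a class $\tau_\mu$. The entries are independent, with

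$$
\mathbb P(A_{i\mu}=k)=\frac{\lambda_{i\mu}^k}{k!\,Z(\lambda_{i\mu})},\qquad \lambda_{i\mu}=\rho\,a_ib_\mu B_{\sigma_i\tau_\mu}. \tag{1}
$$

In the *logistic* case $k\in\{0,1\}$ and $Z(\lambda)=1+\lambda$. This is the model of [1], written in terms of odds. In the *Poisson* case $k\ge0$ and $Z(\lambda)=e^\lambda$, as in [2]. The mean $f(\lambda)$ of an entry is $\lambda/(1+\lambda)$ or $\lambda$, respectively.

We treat both cases at once. The function $f$ is increasing and 1-Lipschitz. Both $f(\lambda)$ and $\log Z(\lambda)$ are at most $\lambda$, and at least a constant times $\lambda$ on bounded intervals. Moreover

$$
\mathbb E e^{tA}=Z(\lambda e^t)/Z(\lambda)\le \exp\{f(\lambda)(e^t-1)\}. \tag{2}
$$

We consider any sequence of instances that satisfies the following for a fixed $\kappa\in(0,1)$. A row or column is called *core* if its effect lies in $[\kappa,1/\kappa]$.

* **(A1)** The entries of $B$ lie in $[\kappa,1/\kappa]$. For $r\ne s$, the values $\log(B_{rt}/B_{st})$ differ by at least $\kappa$ for some two column classes $t$.
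* **(A2)** Every row class has at least $\kappa N$ core rows, and every column class has at least $\kappa M$ core columns.
* **(A3)** The averages of the $a_i$ and of the $b_\mu$ are at most $1/\kappa$, and their maxima are at most $1/(\kappa\rho)$.
* **(A4)** $\rho\le1$, $\rho\min(N,M)\to\infty$ and $\log N=o(M)$.

Condition (A1) says that two classes do not differ merely by a factor that could be absorbed into the activities. The distribution of activities may depend on the class in any way. Hubs may link to a constant fraction of all nodes, and links between hubs may saturate. We infer the row classes; column classes follow by transposition, under the transposed conditions.

In the *undirected* model, $N=M=n$, $b=a$, $\tau=\sigma$ and $B$ is symmetric. The entries with $i<j$ are independent with law (1), and there are no loops.

Let $P_i$ be the law of row $i$, let $d_i$ be its degree, and put $F_r=\sum_{i:\sigma_i=r}P_i$. Our benchmarks are

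$$
R=\frac1N\sum_x\Big[\sum_rF_r(x)-\max_rF_r(x)\Big],\qquad I=\frac1N\sum_i\mathbb P(d_i=0). \tag{3}
$$

Thus $R$ is the error rate of the Bayes classifier for a randomly chosen row when all parameters are known, and $I$ is the expected fraction of isolated rows. For an undirected network, $R$ and $I$ are those of the $n\times n$ bipartite model with the same parameters. With the *overlap* $\omega(F,F')=\sum_x\min\{F(x),F'(x)\}$ we have

$$
\max_{r\ne s}\omega(F_r,F_s)\le NR\le\sum_{r<s}\omega(F_r,F_s). \tag{4}
$$

The same inequalities hold when all sums are restricted to patterns $x$ of one degree $|x|=d$.

Errors are counted up to a permutation of the class names. "With high probability" (whp) means with probability tending to one. Positive constants $c,C$ depend only on $\kappa$ and on other quantities that have been fixed, and may change from line to line.

### B. Model inference

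Conditioning on the degree removes the activity, as in Rasch's model [12]. For positive weights $w=(w_\mu)$ define

$$
P^d_w(x)=\frac1{e_d(w)}\prod_\mu\frac{w_\mu^{x_\mu}}{x_\mu!},\qquad |x|=d, \tag{5}
$$

where $e_d(w)$ is the normalizing constant. It is an elementary symmetric polynomial in the logistic case and equals $(\sum w_\mu)^d/d!$ in the Poisson case. Rescaling $w$ does not change (5).

Given $d_i=d$, a row of class $r$ has the law $P_r^d$ obtained from $w_\mu=b_\mu B_{r\tau_\mu}$. The rows of degree $d$ therefore form a mixture of $K$ laws, whose weights carry all the information contained in the degree. This decomposition underlies Rost's mixed Rasch model [13]. We learn the components first and the weights second.

The algorithm is given $K$, $\kappa$ and an accuracy $\varepsilon\in(0,1)$. We describe it with $\rho$ known, which is no restriction. The edge density is whp within a constant factor of $\rho$. Rounding it to a power of two not exceeding 1 leaves boundedly many possibilities. Each satisfies (A1)–(A4) after rescaling the $a_i$ and reducing $\kappa$, so a union bound applies.

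Split the rows at random into two halves. Run Steps 1 and 2 on one half and Step 3 on the other, and then exchange their roles. Below, $\Gamma_0$ and then $\Gamma$ are large constants depending on $\kappa$.

**Step 1 (fitting the core).** Within the training half, let $T$ be the set of rows with degree in $[\rho M/\Gamma_0,\Gamma_0\rho M]$. Let $J$ be the set of columns with degree in $[\rho N/\Gamma_0,\Gamma_0\rho N]$. Find $\hat\Theta$ that maximizes, to within 1,

$$
\sum_{i\in T,\,\mu\in J}\big[A_{i\mu}\Theta_{i\mu}-\log Z(\rho e^{\Theta_{i\mu}})\big]\quad\text{subject to }\gamma_2(\Theta)\le\Gamma. \tag{6}
$$

Here $\gamma_2(\Theta)$ is the least value of $\max_{i,\mu}|p_i||q_\mu|$ over all representations $\Theta_{i\mu}=\langle p_i,q_\mu\rangle$. This is the max-norm estimator of Cai and Zhou [14], and it is a convex program.

Let $\hat m_i$ be the mean of row $i$ of $\hat\Theta$. Cluster the centered rows $\hat\Theta_i-\hat m_i\mathbf 1$ into $T_1,\dots,T_K$ by any constant-factor approximation to $K$-means. Taking the best $K$ rows as centers suffices.

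**Step 2 (class profiles).** Put $\bar A=1-A$ in the logistic case and $\bar A=1$ in the Poisson case. Then $\mathbb EA=\lambda\,\mathbb E\bar A$, an identity also used in [3]. For *every* column set

$$
\tilde v_r(\mu)=\min\Big\{\frac{\sum_{i\in T_r}A_{i\mu}}{\sum_{i\in T_r}\rho e^{\hat m_i}\bar A_{i\mu}},\ \frac\Gamma\rho\Big\},\qquad
\hat v_r(\mu)=\max\Big\{\tilde v_r(\mu),\ \frac{\max_s\tilde v_s(\mu)}\Gamma,\ \frac1M\Big\}. \tag{7}
$$

A quotient with zero denominator is read as $+\infty$. Write $Q_r^d=P^d_{\hat v_r}$.

**Step 3 (the sweep).** Treat the rows of each degree $d$ separately. Put $\Lambda=e^{\eta d}$, where $\eta=c_1\varepsilon/6$ and $c_1$ is the constant of Lemma 3. Let the *level* $u$ descend through the powers of two, from one that is at least the number of these rows, down to 1. Initially all classes are *open*. At level $u$:

1. Every open class gets the weight $u_r=u$. Closed classes keep their weights.
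2. A row $x$ *votes* for an open class $r$ if $u_rQ^d_r(x)\ge\Lambda^2u_sQ^d_s(x)$ for all $s\ne r$.
3. Every open class with at least $u/2$ votes is *closed*.

Classes that never close get weight 0. Finally, each row receives a label that maximizes $u_rQ_r^d(x)$.

The class names of the two runs are matched by comparing the vectors $\hat v_r$, normalized to unit sum, in $\ell^1$ distance.

**Step 4 (only if all $a_i\ge\kappa$).** Put $d_*=\lceil\delta\rho M\rceil$ for a small constant $\delta=\delta(\kappa,\varepsilon)$. Give all rows of degree below $d_*$ the most frequent label among the rows of degree in $[d_*,2d_*)$.

For an undirected network, split the nodes at random into $m=m(\kappa,\varepsilon)$ groups. For each group $G$, apply the procedure to the submatrix with rows $G$ and columns outside $G$. Match class names on shared columns as above.

All steps take polynomial time.

## II. RESULTS

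We first state the guarantee. We then analyze the class profiles, the conditional laws and the sweep, and combine them into the upper bounds. The lower bound and the undirected case follow, and we end with two examples.

Call a procedure *equivariant* if permuting the rows of $\mathbf A$ (the nodes, in the undirected case) permutes its output, in distribution. Our algorithm is equivariant. So is any procedure that is handed the rows in random order.

**Theorem.** *Assume (A1)–(A4) and fix $\varepsilon\in(0,1)$. The following hold for bipartite and undirected networks, in the logistic and Poisson cases.*

*(a) If $R+I\to0$, then Steps 1–3 misclassify at most $N(R+I)^{1-\varepsilon}$ rows whp.*

*(b) If $a_i\ge\kappa$ for all $i$, then $R\le e^{-c\rho M}$, and Steps 1–4 misclassify at most $NR^{1-\varepsilon}$ rows whp.*

*(c) If $R\to0$ and $NR^{1+\varepsilon}\ge1$, then every equivariant procedure, even one designed with knowledge of all parameters, misclassifies at least $NR^{1+\varepsilon}$ rows whp.*

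In particular, if activities are bounded below, exact recovery has its threshold at $R=1/N$. For any fixed $\gamma>0$ the algorithm, run with small enough $\varepsilon$, finds all labels when $R\le N^{-1-\gamma}$. No equivariant procedure does so when $R\ge N^{-1+\gamma}$.

The term $I$ in (a) cannot be removed in general. Rows with $a_i=0$ can be moved together from one class to another without changing the law of $\mathbf A$, although $R$ may be far smaller than their fraction in both instances. The term matters only if almost all isolated rows belong to one class, because $R$ already counts the others.

In the proofs we obtain exponents $1-C\varepsilon$ with an absolute constant $C$. Running the algorithm with a smaller $\varepsilon$ gives the statement.

***Degrees.*** On core columns $\lambda_{i\mu}\le\kappa^{-3}$. Hence (A2) and (A3) give

$$
c\rho a_iM\le\mathbb Ed_i\le C\rho a_iM,\qquad c\rho a_iM\le-\log\mathbb P(d_i=0)\le C\rho a_iM, \tag{8}
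$$

and likewise for columns. For $h>0$ we have $\mathbb Ee^{-hd_i}=\mathbb P(d_i=0)\prod_\mu Z(e^{-h}\lambda_{i\mu})$. Together with (2) and (8), this yields

$$
\mathbb Ee^{-hd_i}\le\mathbb P(d_i=0)^{1-Ce^{-h}},\qquad \mathbb Ee^{-hd_i}\le e^{-c(1-e^{-h})\rho a_iM}. \tag{9}
$$

Call a degree *admissible* if it is at most $d_{\max}=\sum_\mu f(2\kappa^{-2}b_\mu)$. Since $\lambda_{i\mu}\le\kappa^{-2}b_\mu$, the core columns give $d_{\max}-\mathbb Ed_i\ge cM$, while $\mathbb Ed_i\le CM$. By (2), a row has inadmissible degree with probability at most $e^{-cM}$. By (A4), whp no row does.

***Class profiles.*** Whp both halves satisfy (A1)–(A4) with $\kappa/3$ in place of $\kappa$. In the next lemma, "row" means training row.

**Lemma 1.** *Whp there are a naming of the clusters and numbers $g_r\in[c,C]$ such that $v_r(\mu)=b_\mu B_{r\tau_\mu}/g_r$ satisfies*

$$
\sum_\mu\max_r|\hat v_r(\mu)-v_r(\mu)|=o(M).
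$$

*Moreover, all ratios $\hat v_r(\mu)/\hat v_s(\mu)$ and $v_r(\mu)/v_s(\mu)$ are at most $\Gamma$.*

*Proof.* Write $\|E\|_\square=\max\{p^\top Eq:\|p\|_\infty,\|q\|_\infty\le1\}$. By (2), $\mathbb Ee^{t(A-\mathbb EA)}\le e^{t^2\mathbb EA}$ for $|t|\le1$, and $\sum\mathbb EA_{i\mu}\le C\rho NM$. A Chernoff bound and a union bound over the $2^{N+M}$ pairs of sign vectors give whp

$$
\big\|\big(s_{i\mu}(A_{i\mu}-\mathbb EA_{i\mu})\big)\big\|_\square\le C\sqrt{\rho NM(N+M)}=o(\rho NM) \tag{10}
$$

for any fixed array of bounded multipliers $s_{i\mu}$. The bound passes to all submatrices.

*The kept rows and columns.* By (8) and Chebyshev's inequality, we can choose $\Gamma_0$ and then $H$ with two properties. A core row is omitted from $T$ with probability $O(1/(\rho M))$. A row with $a_i\notin[1/H,H]$ is included with probability $O(1/(\rho M))$. The same holds for columns, with $\rho N$ in place of $\rho M$.

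Call a kept row or column *regular* if its effect lies in $[1/H,H]$. Whp only $o(N)$ rows and $o(M)$ columns are omitted core ones or kept irregular ones.

*The fit.* Let $a_i^\circ,b^\circ_\mu$ be the effects clipped to $[1/H,H]$, and put $\Theta^\circ_{i\mu}=\log(a^\circ_ib^\circ_\mu B_{\sigma_i\tau_\mu})$. This is a sum of $K+2$ bounded rank-one matrices, so $\gamma_2(\Theta^\circ)\le\Gamma$.

Let $E=A-f(\rho e^{\Theta^\circ})$ on $T\times J$. Each irregular row adds at most $C\rho M$ to $\|E\|_\square$, and each irregular column at most $C\rho N$, because their degrees were bounded in Step 1. With (10) we get $\|E\|_\square=o(\rho NM)$.

On $|\theta|\le\Gamma$, the second derivative of $\log Z(\rho e^\theta)$ is at least $c\rho$. Grothendieck's inequality states that $\langle E,\Theta\rangle\le2\gamma_2(\Theta)\|E\|_\square$; its use for sparse networks goes back to [15]. Comparing the objective (6) at $\hat\Theta$ and at $\Theta^\circ$, we obtain

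$$
c\rho\|\hat\Theta-\Theta^\circ\|_F^2\le\langle E,\hat\Theta-\Theta^\circ\rangle+1=o(\rho NM). \tag{11}
$$

*The clusters.* Let $g_r$ be the geometric mean of $b_\mu^\circ B_{r\tau_\mu}$ over $J$. Row $i$ of $\Theta^\circ$ has mean $\log(a_i^\circ g_{\sigma_i})$, and its centered version $y_{\sigma_i}$ depends only on the class. By (A1) and (A2), $|y_r-y_s|^2\ge cM$ for $r\ne s$.

By (11), the optimal $K$-means cost is $o(NM)$. Hence all but $o(N)$ rows of $T$ are assigned to a center at distance $o(\sqrt M)$ from $y_{\sigma_i}$. Every class has at least $cN$ rows in $T$, so the clusters agree with the classes outside $o(N)$ rows. Taking row means in (11) also gives

$$
\sum_{i\in T}|e^{\hat m_i}-a_i^\circ g_{\sigma_i}|=o(N),\qquad c\le e^{\hat m_i}\le C. \tag{12}
$$

*The profiles.* Let $S_r$ be the set of regular rows of class $r$ in $T_r$. Then $|S_r|\ge cN$ and $|T_r\setminus S_r|=o(N)$. Let $X_\mu$ and $Y_\mu$ be the numerator and denominator in (7). For $i\in S_r$,

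$$
A_{i\mu}-v_r(\mu)\rho e^{\hat m_i}\bar A_{i\mu}=(A_{i\mu}-\lambda_{i\mu}\bar A_{i\mu})+\rho(a_ig_r-e^{\hat m_i})v_r(\mu)\bar A_{i\mu}.
$$

The first term equals $A_{i\mu}-\mathbb EA_{i\mu}$ times $1+\lambda_{i\mu}$ or times 1. These multipliers are bounded on all rows with $a_i\le H$, so (10) applies. The second term is controlled by (12) and $\sum_\mu v_r(\mu)\le CM$. Each row of $T_r\setminus S_r$ contributes at most $C\rho M$ in total. Thus

$$
\sum_\mu|X_\mu-v_r(\mu)Y_\mu|=o(\rho NM).
$$

On regular rows $\mathbb E\bar A_{i\mu}\ge c$. By (10), $Y_\mu\ge c\rho N$ outside a set of $o(\rho M)$ columns. On that set both $\tilde v_r$ and $v_r$ are at most $\Gamma/\rho$. Therefore $\sum_\mu|\tilde v_r(\mu)-v_r(\mu)|=o(M)$.

For large $\Gamma$ we have $v_r/v_s\le\Gamma$. So the last operation in (7) increases $\max_r|\tilde v_r(\mu)-v_r(\mu)|$ by at most $1/M$, and it enforces the same ratio bound on $\hat v$. ∎

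By (A1) and (A2), the normalized vectors $v_r$ are at mutual $\ell^1$ distance at least $c$. Hence the class names of different runs are matched correctly whp. From now on we condition on a training half for which Lemma 1 holds.

***Conditional laws.*** Define the error in the log-likelihood ratio by

$$
\Delta_{rs}=\log(Q^d_r/Q^d_s)-\log(P^d_r/P^d_s).
$$

**Lemma 2.** *Fix $q\ge1$ and $\eta>0$. There is $d_0$ such that, for all sufficiently large instances, all admissible $d\ge d_0$ and all classes $r,s,k$,*

$$
\mathbb E_{P_k^d}\,e^{q|\Delta_{rs}|}\le e^{\eta d}.
$$

*Proof.* Let $w$ be one of the vectors $v_r$ or $\hat v_r$, and let $z$ solve $\sum_\mu f(zw_\mu)=d$. We claim that

$$
cd/M\le z\le Cd/M\le C. \tag{13}
$$

Indeed, there is a constant $z_0$ with $\sum_\mu f(z_0v_r(\mu))\ge d_{\max}+cM$. For $z\le z_0$, the sum $\sum_\mu f(zv_r(\mu))$ lies between $czM$ and $CzM$. Replacing $v_r$ by $\hat v_r$ changes it by at most $z\cdot o(M)$. This proves (13).

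The law $P_w^d$ is that of independent entries with parameters $zw_\mu$, conditioned on their sum being $d$. That sum has the integer mean $d$, which is therefore a mode. This is elementary for the Poisson law, and it is Darroch's theorem [16] for sums of independent Bernoulli variables. By Markov's inequality the sum is below $2d$ with probability at least $1/2$, so it equals $d$ with probability at least $1/(4d)$. From (2) and (13), for any numbers $\xi_\mu$,

$$
\mathbb E_{P^d_w}\exp\Big(\sum_\mu x_\mu\xi_\mu\Big)\le4d\exp\Big(\frac{Cd}M\sum_\mu w_\mu(e^{\xi_\mu}-1)_+\Big). \tag{14}
$$

Take $w=v_r$ and $e^{\xi}=\hat v_r/v_r$, and then exchange the two vectors. This gives

$$
|\log e_d(\hat v_r)-\log e_d(v_r)|\le\log(4d)+o(1)\,d.
$$

Consequently $|\Delta_{rs}|\le\sum_\mu x_\mu\zeta_\mu+2\log(4d)+o(1)d$, where $\zeta=|\log(\hat v_r/\hat v_s)-\log(v_r/v_s)|$.

By Lemma 1, $\zeta_\mu\le2\log\Gamma$. It follows that $b_\mu\zeta_\mu\le C\max_k|\hat v_k(\mu)-v_k(\mu)|$. To see this, use the Lipschitz property of the logarithm when the maximum is below $\min_kv_k(\mu)/2$, and the bound $2\log\Gamma$ otherwise. Hence $\sum_\mu b_\mu\zeta_\mu=o(M)$.

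Now (14) with $w=v_k$ and $\xi=q\zeta$ bounds the expectation in the lemma by $(4d)^{2q+1}e^{o(1)d}$. The $o(1)$ does not depend on $d$, and the lemma follows. ∎

**Lemma 3.** *There is $c_1=c_1(\kappa)>0$ such that, for all admissible $d$ and $r\ne s$,*

$$
\sum_x\sqrt{P^d_r(x)P^d_s(x)}\le Ce^{-c_1d}.
$$

*Proof.* The case $d=0$ is trivial. For $d\ge1$, use the representation in the preceding proof, with parameters $z_r$ and $z_s$. The sum is at most $4d$ times the corresponding sum for the two product laws, and hence at most

$$
4d\exp\Big\{-\tfrac12\sum_\mu\Big(\sqrt{f(z_rv_r(\mu))}-\sqrt{f(z_sv_s(\mu))}\Big)^2\Big\}.
$$

On core columns both arguments of $f$ are bounded and of order $d/M$, by (13). By (A1), there is a column class on which the logarithm of their ratio has absolute value at least $\kappa/2$. Each of its core columns contributes at least $cd/M$, and there are at least $\kappa M$ of them. ∎

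Let $R_d$ be the contribution of degree $d$ to $R$, and let $m_d$ be the expected fraction of rows with degree $d$. From (4), Lemma 3 and $\min(p,p')\le\sqrt{pp'}$, we get

$$
R_d\le Cm_de^{-c_1d}\qquad\text{for admissible }d. \tag{15}
$$

***The sweep.*** The next lemma concerns the rows of one degree, and we drop the superscript $d$. It puts no lower bound on the class sizes.

**Lemma 4.** *Consider independent rows, of which $n_r$ have law $P_r$. Suppose that $\Lambda$ exceeds a constant depending on $K$, that $\Omega>0$, and that for all $r\ne s$:*

*(i) $P_s(Q_r\ge tQ_s)\le\Lambda/t$ for all $t>0$;*

*(ii) $P_s(Q_s<\Lambda^2Q_r)\le1/\Lambda$;*

*(iii) $n_sP_s(n_sQ_s\le8\Lambda^2n_rQ_r)\le\Omega$.*

*Then, with probability at least $1-C/\Lambda$, the sweep misclassifies at most $C\Lambda^3\Omega$ rows.*

*Proof.* Put $y=8K\Lambda\Omega$, and call class $r$ *heavy* if $n_r\ge y$. In the following four events, $s$ denotes the true class of the row being counted.

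* **E1.** For every $r$ and every level $u$, fewer than $u/4$ rows with $s\ne r$ satisfy $uQ_r\ge\Lambda^2n_sQ_s/2$.
* **E2.** In each nonempty class $s$, fewer than $n_s/4$ rows satisfy $Q_s<\Lambda^2Q_r$ for some $r\ne s$.
* **E3.** In each class $s$, at most $y/8$ rows satisfy $n_sQ_s\le8\Lambda^2n_rQ_r$ for some $r\ne s$.
* **E4.** At most $K^2\Lambda^2y$ rows satisfy $yQ_r\ge n_sQ_s$ for some $r\ne s$.

By (i), the count in E1 has mean at most $2Ku/\Lambda$. It is a sum of independent indicators, so it reaches $u/4$ with probability at most $(8eK/\Lambda)^{\lceil u/4\rceil}$. The sum of these bounds over all powers of two is at most $C/\Lambda$. Markov's inequality, with (ii), (iii) and (i) respectively, shows that E2, E3 and E4 each fail with probability at most $C/\Lambda$. Assume that all four events hold.

We prove two claims by induction down the levels $u\ge y/2$.

1. If class $r$ closes at level $u$, then $u<4n_r$.
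2. A heavy class $r$ closes no later than the level in $(n_r/2,n_r]$.

At such a level, every current weight satisfies $u_s\ge n_s/2$. For heavy classes this follows from claim 2 at earlier levels, and for the others from $u_s\ge u\ge y/2$. By E1, an open class $r$ thus receives fewer than $n_r+u/4$ votes. If $u\ge4n_r$, this is too few to close it, which proves claim 1.

Now let $r$ be heavy and still open at the level $u\in(n_r/2,n_r]$. Every other class $s$ is either open, with weight $u$, or closed, with weight below $4n_s$ by claim 1. A row of class $r$ that does not vote for $r$ therefore satisfies $Q_r<\Lambda^2Q_s$ or $n_rQ_r<8\Lambda^2n_sQ_s$ for some $s\neq r$. By E2 and E3 there are fewer than $n_r/4+y/8<n_r/2$ such rows. So $r$ receives at least $u/2$ votes and closes, which proves claim 2.

The final weights thus satisfy $u_r<\max(4n_r,y/2)$ for every class, and $u_s>n_s/2$ for every heavy class. If a row of a heavy class $s$ gets a label $r\ne s$, then $u_rQ_r>n_sQ_s/2$. Such a row is counted in E3 or in E4. The classes that are not heavy contain fewer than $Ky$ rows. The total number of errors is at most $C\Lambda^2y\le C\Lambda^3\Omega$. ∎

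***Upper bounds.*** Condition also on the degrees in the half being classified. Its rows are then independent, with laws $P^{d_i}_{\sigma_i}$. Fix a large admissible $d$ and a constant $q\ge5$. Let $n_r$ be the number of rows of class $r$ and degree $d$, and put

$$
n(d)=\sum_rn_r,\qquad \omega_d=\sum_{r\ne s}\omega(n_rP^d_r,n_sP^d_s).
$$

We check the hypotheses of Lemma 4 with $\Lambda=e^{\eta d}$. By Lemma 2,

$$
\mathbb E_{P_s}[Q_r/Q_s]=\mathbb E_{P_r}e^{\Delta_{rs}}\le\Lambda,\qquad P_s(|\Delta_{rs}|>\log\Lambda)\le\Lambda^{1-q}.
$$

The first bound gives (i). By the second bound and Lemma 3, the probability in (ii) is at most $C\Lambda^{3/2}e^{-c_1d}+\Lambda^{1-q}\le1/\Lambda$. Where $n_sP_s\le8\Lambda^3n_rP_r$, we have $n_sP_s\le8\Lambda^3\min(n_sP_s,n_rP_r)$. So (iii) holds with $\Omega=8\Lambda^3\omega_d+n(d)\Lambda^{1-q}$.

Put $h=\eta(q-4)$. This constant can be as large as we like, since $q$ does not enter the algorithm. For any $d_1\to\infty$ we have $\sum_{d\ge d_1}Ce^{-\eta d}\to0$. Hence whp the number of errors among rows of degree at least $d_1$ is at most

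$$
C\sum_{d\ge d_1}\big(e^{6\eta d}\omega_d+n(d)e^{-hd}\big), \tag{16}
$$

where the sum runs over admissible degrees.

We now average over the degrees. Concavity of the minimum and (4) give $\mathbb E\omega_d\le K^2NR_d$. Since $6\eta=c_1\varepsilon$, (15) gives $e^{6\eta d}R_d\le CR_d^{1-\varepsilon}m_d^\varepsilon$. By Hölder's inequality, the mean of (16) is at most

$$
CNR^{1-\varepsilon}+CN\sum_{d\ge d_1}m_de^{-hd}. \tag{17}
$$

*Proof of (a).* Write $\bar R=R+I$. For large $h$, (9) and Jensen's inequality give $\sum_dm_de^{-hd}\le I^{1-\varepsilon}$. Take $d_1=(\varepsilon/h)\log(1/\bar R)$. The expected number of rows of degree below $d_1$ is at most

$$
Ne^{hd_1}I^{1-\varepsilon}\le N\bar R^{1-2\varepsilon}.
$$

Count all of these rows as errors. By (17) and Markov's inequality, whp there are at most $N\bar R^{1-3\varepsilon}$ errors. ∎

*Proof of (b).* Let $r_*$ maximize $F_r(0)$, so that $NR\ge\sum_{r\ne r_*}F_r(0)$. By (8) and (A2), this gives $R\ge\kappa e^{-C\rho M}$. By (15), (9) and $a_i\ge\kappa$, we also have $R\le e^{-c\rho M}$.

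Choose $h_0$ so that the exponent in the first bound of (9) is at least $1-\varepsilon$. By Jensen's inequality, the expected number of rows outside class $r_*$ with degree below $2d_*$ is at most $e^{2h_0d_*}NR^{1-\varepsilon}$. For small $\delta$ this is at most $NR^{1-2\varepsilon}$.

Next take $d_1=d_*$, and $h$ so large that $e^{-hd_*}\le R$. Then (17) is at most $CNR^{1-\varepsilon}$. So whp each of the following sets has at most $NR^{1-3\varepsilon}$ elements:

* the misclassified rows of degree at least $d_*$;
* the rows outside class $r_*$ of degree below $2d_*$.

It remains to check Step 4. With $w_\mu=b_\mu B_{\sigma_i\tau_\mu}$, the quantity $(k+1)e_{k+1}(w)/e_k(w)$ is at least the sum of the $w_\mu$ after deleting the $k$ largest. For $k<2d_*$ and small $\delta$, therefore,

$$
\frac{\mathbb P(d_i=k+1)}{\mathbb P(d_i=k)}=\rho a_i\frac{e_{k+1}(w)}{e_k(w)}\ge\frac{\rho\kappa^3(\kappa M-k)}{k+1}\ge2.
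$$

Let $\nu_0$ and $\nu_1$ be the expected numbers of rows with degree in $[0,d_*)$ and in $[d_*,2d_*)$. Then $\nu_1\ge2^{d_*}\nu_0$.

Suppose first that $\nu_1>\max(NR^{1-4\varepsilon},2^{d_*/2})$. Then whp at least $\nu_1/2$ rows have degree in $[d_*,2d_*)$, and all but $o(\nu_1)$ of them carry the label $r_*$. Step 4 selects $r_*$ and makes at most $NR^{1-3\varepsilon}$ errors.

Otherwise $\nu_0\le\max(NR^{1-4\varepsilon},2^{-d_*/2})$. Then whp Step 4 affects at most $NR^{1-5\varepsilon}$ rows. ∎

***Lower bound.*** We prove (c) by finding many rows whose classes can be exchanged without trace.

Put $\ell=\log(1/R)$. Since $R\ge1/N$, inadmissible degrees contribute $o(R)$ to $R$. By (15), admissible degrees above $H\ell$ contribute at most $R/4$ for a large constant $H$. By (4), there are then a degree $d\le H\ell$ and classes $r\ne s$ such that

$$
\omega_*:=\sum_{|x|=d}\min\{F_r(x),F_s(x)\}\ge cNR/\ell\to\infty.
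$$

*Mark* a row of class $k\in\{r,s\}$ that shows a pattern $x$ of degree $d$ with probability $\min\{F_r(x),F_s(x)\}/F_k(x)$, independently for different rows. On patterns of degree $d$, the law $P_i$ of each such row is a multiple of $F_k$, by (5). This has two consequences.

* Given that it is marked, a row of *either* class has the same law, namely $\min\{F_r,F_s\}/\omega_*$.
* Each of the two classes has $\omega_*$ marked rows in expectation, and hence at least $\omega_*/2$ whp.

Condition on which rows are marked. Form $p\ge\omega_*/2$ disjoint pairs of marked rows, each with one row from either class. Exchange the two rows of each pair independently with probability $1/2$. This does not change the law of $\mathbf A$.

An equivariant procedure exchanges its two answers along with the rows. For a fixed naming of the classes, at most one of the two arrangements of a pair is free of errors. So the number of errors stochastically dominates a $\mathrm{Binomial}(p,1/2)$ variable. A union bound over the $K!$ namings shows that whp there are at least $p/4\ge cNR/\ell\ge NR^{1+\varepsilon}$ errors. ∎

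***Undirected networks.*** *Upper bounds.* We have $\sum_ja_j^2\le n/(\kappa^2\rho)=o(n^2)$. So whp every group $G$ satisfies $\sum_{j\in G}a_j\le2n/(\kappa m)$. For $m\ge3$, the submatrix with rows $G$ and columns outside $G$ is whp a bipartite instance satisfying (A1)–(A4) with $\kappa/3$.

It remains to show that deleting the columns in $G$ changes the benchmarks little. Let primes refer to all $n$ rows, restricted to the columns outside $G$. Put $R_*=R+I$ in case (a) and $R_*=R$ in case (b), and let $\ell=\log(1/R_*)$. In case (b), $R\le e^{-c\rho n}$ by the bipartite result.

Row $i$ vanishes on $G$ with probability at least $e^{-C\rho a_in/m}$, where $C$ does not depend on $m$. By (8) and Jensen's inequality, $I'\le I^{1-C/m}$.

Call a row *low* if $\rho a_in\le H\ell$ and *high* otherwise, and split each $F'_r$ accordingly. For low rows, $P_i'(x')\le e^{CH\ell/m}P_i(x',0)$. So the overlap of the low parts of $F_r'$ and $F'_s$ is at most $e^{CH\ell/m}nR$.

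By Lemma 3 and (9), the overlap of the high part of one class with the whole of another is at most

$$
C\sum_de^{-c_1d}\Big(n\sum_{i\text{ high}}P'_i(|x'|=d)\Big)^{1/2}+ne^{-cn}\le Cne^{-cH\ell}+ne^{-cn}.
$$

Choosing first $H$ and then $m$ large, we obtain $R'\le R_*^{1-\varepsilon}+Ce^{-cn}$ and $I'\le I^{1-\varepsilon}$.

The sums in (3) can only decrease when rows are removed. The bipartite theorem therefore bounds the errors in each group by $CnR_*^{1-2\varepsilon}+o(1)$. The term $o(1)$ is immaterial, because counts are integers. Summing over the $m$ groups proves (a) and (b).

*Lower bound.* Take $\ell,d,r,s,\omega_*$ as in the bipartite proof of (c). Put each node in a set $S$ independently with probability $\ell^{-2}$. For $i\in S$, complete its links to the nodes outside $S$ by independent fictitious entries on $S$, so that the completed row has law $P_i$. Given $S$, these rows are independent of each other and of the subgraphs inside and outside $S$.

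Mark the completed rows as before. Whp each of the two classes has at least $\ell^{-2}\omega_*/2$ marked nodes, and this number tends to infinity.

Few marked nodes have a neighbor in $S$. If $\rho a_in\le H'\ell$, this happens with conditional probability at most $CH'/\ell$. If $\rho a_in>H'\ell$, with $H'$ a large constant, then by (9) the completed row has degree $d\le H\ell$ with probability at most $R^2$. The expected number of marked nodes with a neighbor in $S$ is thus $o(\ell^{-2}\omega_*)$.

For two marked nodes without neighbors in $S$, exchanging their rows is the same as exchanging the nodes. Condition on $S$, the marks, and the subgraphs inside and outside $S$. The pairing argument now gives at least $cnR/\ell^3\ge nR^{1+\varepsilon}$ errors whp. This completes the proof of the theorem. ∎

***Gain over degree normalization.*** Consider the logistic model with $N=M$, $\rho\to0$, all $b_\mu=1$, two column classes of equal size, and

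$$
B=\begin{pmatrix}4&1\\1&4\end{pmatrix}.
$$

Put $L=\rho M/2$. Let the activities lie in $[1,1/\rho]$ in class 1, with a positive fraction equal to 1, and in $[4,1/\rho]$ in class 2. Otherwise they are arbitrary subject to (A2) and (A3); in particular, they may be heavy tailed.

Let $y_1,y_2$ count the links of a row to the two column classes. Even with the true column parameters, the conditional likelihood, the profile likelihood and the normalized vote of [4] all reduce to comparing $y_1$ with $y_2$. By Cramér's theorem, this comparison errs on a row of activity 1 with probability $e^{-(1+o(1))L}$. It needs $L\ge(1-o(1))\log N$ for exact recovery.

For a row of class 1 with $z=\rho a_i$, (2) gives

$$
\mathbb E\,2^{y_2-y_1}=\Big(1-\frac z{(1+z)(1+4z)}\Big)^{M/2}\le e^{-(1-o(1))L}.
$$

In class 2, likewise, $\mathbb E\,2^{y_1-y_2}\le e^{-(4-o(1))L}$. Consider the rule that chooses class 2 when $2^{y_2-y_1}\ge e^{3L/2}$. It errs with probability at most $e^{-(5/2-o(1))L}$ on every row, so $R\le e^{-(5/2-o(1))L}$.

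By part (b), our algorithm recovers all labels once $L\ge(2/5+\gamma)\log N$, for any fixed $\gamma>0$ and small enough $\varepsilon$. It needs 2.5 times fewer links than these normalized rules, without being told about the two lower limits on the activities.

***The conjectured price of node effects.*** For the undirected Poisson model with $\rho=\log n/n$ and class proportions $\pi$, the constant of [5] is

$$
C(\pi,B)=\min_{r\ne s}\max_{0\le t\le1}\Big\{\sum_k\pi_k\big[(1-t)B_{kr}+tB_{ks}-B_{kr}^{1-t}B_{ks}^t\big]-t\,\mathrm{KL}\big([B\pi]_r\,\|\,[B\pi]_s\big)\Big\}.
$$

Here KL is the divergence between Poisson laws with the given means. It is conjectured in [5] that no algorithm achieves exact recovery when $C(\pi,B)<1$.

Take $\pi=(\frac12,\frac12)$, all $a_i=1$, and $B_{11}=10$, $B_{12}=20$, $B_{22}=50$. The expression in braces is concave in $t$ and vanishes at $t=0$. Its slope at $t=0$, for $r=1$ and $s=2$, gives

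$$
C(\pi,B)\le5\log\tfrac76+10\log\tfrac{14}{15}<0.1.
$$

On the other hand, $\min(p,p')\le\sqrt{pp'}$ gives

$$
R\le\exp\Big\{-\tfrac{1-o(1)}4\big[(\sqrt{20}-\sqrt{10})^2+(\sqrt{50}-\sqrt{20})^2\big]\log n\Big\}\le n^{-2}.
$$

Our algorithm therefore recovers all labels, ignoring any loops, although it treats the node effects as unknown. So $C(\pi,B)=1$ is not a barrier on individual instances, even for procedures that must learn the node effects. For activities bounded below, the threshold is $R=1/n$.

## III. DISCUSSION

We have shown that latent classes in the model of [1], and in its Poisson version, can be inferred in polynomial time with the best error exponent each instance allows. This holds without qualification for activities bounded below, and otherwise up to the fraction of isolated nodes. For positive, well-conditioned block matrices, part (b) turns the polynomial error bounds of [3] into exact recovery throughout their range. It also reaches sparser networks and unbounded node effects. Unlike the worst-case result of [4], the guarantee adapts to whatever dependence exists between activity and class.

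The theorem has limits. The number of classes is fixed and known. The classes are separated by a constant in the sense of (A1), whereas [3] allows this separation to vanish. The average node effect is bounded and the mean degree diverges. We determine the exponent of the error, not its prefactor, which is known up to constants when there are no node effects [7]. Step 1 takes polynomial rather than linear time, and we have not treated directed networks with reciprocity. The results are asymptotic, and we report no numerical experiments.

The analysis also clarifies how the two scales of structure interact. Node effects should be conditioned away when learning what distinguishes the classes. They should be restored, through the class frequencies at each degree, when deciding where a particular node belongs.

## References

[1] J. Reichardt, R. Alamino and D. Saad, The interplay of microscopic and mesoscopic structure in complex networks, arXiv:1012.4524 (2010).

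[2] B. Karrer and M. E. J. Newman, Stochastic blockmodels and community structure in networks, Phys. Rev. E **83**, 016107 (2011).

[3] J. Jin and J. Wang, Fitting networks with a cancellation trick, ICLR (2025), arXiv:2502.16728.

[4] C. Gao, Z. Ma, A. Y. Zhang and H. H. Zhou, Community detection in degree-corrected block models, Ann. Statist. **46**, 2153 (2018).

[5] L. Arts, A threshold constant for exact community recovery in the degree-corrected Poisson stochastic block model, arXiv:2609.15793 (2026).

[6] E. Abbe and C. Sandon, Community detection in general stochastic block models: fundamental limits and efficient recovery algorithms, arXiv:1503.00609 (2015).

[7] Z. Zhou, Rate-optimal spectral likelihood-ratio clustering in stochastic block models, arXiv:2610.40531 (2026).

[8] B. Liu, J. Wang and M.-C. Yue, Optimal community recovery by spectrally initialized variational EM in general stochastic block models, arXiv:2610.04376 (2026).

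[9] Y. Zhu, X. Yan and C. Moore, Oriented and degree-generated block models, arXiv:1205.7009 (2012).

[10] H. Robbins, Asymptotically subminimax solutions of compound statistical decision problems, Proc. Second Berkeley Symp. Math. Statist. Probab. (1951).

[11] E. Greenshtein and Y. Ritov, Asymptotic efficiency of simple decisions for the compound decision problem, arXiv:0802.1319 (2008).

[12] G. Rasch, *Probabilistic Models for Some Intelligence and Attainment Tests* (Copenhagen, 1960).

[13] J. Rost, Rasch models in latent classes: an integration of two approaches to item analysis, Appl. Psychol. Meas. **14**, 271 (1990).

[14] T. Cai and W.-X. Zhou, A max-norm constrained minimization approach to 1-bit matrix completion, J. Mach. Learn. Res. **14**, 3619 (2013).

[15] O. Guédon and R. Vershynin, Community detection in sparse networks via Grothendieck's inequality, Probab. Theory Relat. Fields **165**, 1025 (2016).

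[16] J. N. Darroch, On the distribution of the number of successes in independent trials, Ann. Math. Statist. **35**, 1317 (1964).
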